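# Stick with a Saturated Nonstationary Ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stick principle [BGKT] asserts that there are $\aleph_1$ infinite subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ contains one of them. It is a common weakening of CH and $\clubsuit$ (see [FSS]). Saturation of $\mathrm{NS}_{\omega_1}$ refutes $\clubsuit$. In the presence of a measurable cardinal it also refutes CH, because it then gives $\boldsymbol\delta^1_2=\omega_2$ [W]. Whether it refutes CH outright is an open problem [R], and Garti [G] has suggested that it already refutes Galvin's property. We settle the corresponding question for stick, which to our knowledge was also open. Relative to large cardinals, stick is consistent with the saturation of $\mathrm{NS}_{\omega_1}$, even together with $\boldsymbol\delta^1_2=\omega_2$ and $\psi_{AC}$. The questions about CH and Galvin's property are not decided here.

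The closest earlier results are those of Shelah–Zapletal [SZ] and Larson [L2], who obtain saturation with Suslin trees or small cardinal invariants. Our model comes from a variation of Woodin's $\mathbb P_{\max}$ in the format of [SZ], with a stronger ordering. Section 1 prepares the tools, Section 2 defines the forcing and proves its iteration theorem, and Section 3 analyzes the extension.

**Contents**

1. Iterations and Filters: Iterable Structures; Supports; Traces; Fast Sets
2. The Forcing: Conditions; Stages; Steering Lemma; Iteration Theorem
3. The Extension: Closure and Capturing; Saturation and Stick

## 1 Iterations and Filters

### 1.1 Iterable Structures

1. **Summary.** This part recalls Woodin's theory of generic iterations in the form that we need.

2. **Notation.** $\mathbb Q_{<\delta}$ is the countable stationary tower. Let $\delta$ be Woodin in $M$, let $G$ be generic, and let $i:M\to\mathrm{Ult}(M,G)$ be the ultrapower. We use the following facts from [L1]. The critical point is $\omega_1^M$ and $i(\omega_1^M)=\delta$. The ultrapower is closed under $\omega$-sequences in $M[G]$. Finally, $b\in G$ iff $i[\bigcup b]\in i(b)$.

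3. **Definition.** A *structure* is a triple $(M,\delta,e)$, where $M$ is a transitive model of ZFC, $\delta$ is Woodin in $M$, and $e\in\mathbb Q_{<\delta}^M$ is compatible with every stationary subset of $\omega_1$ in $M$. We denote the structure by $M$, and the tower below $e$ by $\mathbb Q^M$. An *$M$-generic* is a generic for the tower which contains $e$.

   An *iteration* is a sequence of ultrapowers by such generics, with direct limits at limit steps. We denote it by its composite map $j$ and its last model by $j(M)$. A countable structure is *iterable* if all its iterations are well-founded.

4. **Lemma.** Let $M$ be iterable.

   (a) $M$ is correct about the iterability of structures in $H_{\omega_1}^M$.

   (b) $M\notin H_{\omega_1}^{j(M)}$ for every iteration $j$.

   *Proof.*

   1° Iterability is $\Pi^1_2$, and $M$ embeds elementarily into an iterate containing all countable ordinals. So (a) follows from Shoenfield's theorem.

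   2° Suppose that (b) fails. We may assume that $j$ has countable length $\gamma$. Some generic extension of $j(M)$ contains a real $x$ coding $M$ and $\gamma$.

   3° By $\Sigma^1_1$-boundedness, an ordinal recursive in $x$ bounds the heights of all iterates of $M$ of length $\gamma$. That ordinal belongs to $j(M)$, a contradiction. ∎

5. **Definition.** $M$ is a *long iterate in $N$* if it is the last model of an iteration $j\in N$ of length $\omega_1^N$ of a structure that is countable in $N$.

6. **Lemma.** Let $M$ be a long iterate in $N$, as witnessed by $j$.

   (a) Every subset of $\mathcal P(\omega_1)^M$ that is countable in $N$ is covered by a set that is countable in $M$.

   (b) Let $i$ be an iteration of $N$ with first generic $G$. Then $i(j)$ prolongs $j$, its tail map from $M$ is $i\restriction M$, and the generic that it applies to $M$ is the restriction of $G$ to the tower of $M$, denoted $G\cap M$.

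   *Proof.*

   1° Let $M_\alpha$ and $j_{\alpha\beta}$ be the models and maps of $j$. The set $j_{\alpha,\alpha+1}[\mathcal P(\omega_1)^{M_\alpha}]$ is countable in $M_{\alpha+1}$. For large $\alpha$, its image in $M$ witnesses (a).

   2° For $x\in M_\alpha$ with $\alpha<\omega_1^N$, we have $i(j_{\alpha\omega_1}(x))=i(j)_{\alpha,i(\omega_1)}(x)$. This identifies the tail map. Hence $b$ is in the generic applied to $M$ iff $i[\bigcup b]\in i(b)$, that is, iff $b\in G$. ∎

7. **Proposition** (Woodin). Suppose that $\diamondsuit^*$ holds and that there is a proper class of Woodin cardinals. Let $A\subseteq H_{\omega_1}$ be in $L(\mathbb R)$, let $z\in H_{\omega_1}$, and write $A^N:=A\cap H_{\omega_1}^N$. Then there is an iterable structure $N\models\diamondsuit^*$, with $e$ trivial, such that

   (a) $z\in H^N_{\omega_1}$, $A^N\in N$, and $(H_{\omega_1}^N,\in,A^N)\prec(H_{\omega_1},\in,A)$;

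   (b) $j(A^N)=A^{j(N)}$ for every iteration $j$.

   *Proof.*

   1° We use two known facts. Every set of reals in $L(\mathbb R)$ is $\kappa$-homogeneously Suslin for all $\kappa$ [L1]. If $\delta$ is Woodin, $\lambda>\delta$ is measurable, and $X$ is a countable elementary submodel of a large $H_\chi$ containing both, then the collapse of $X\cap V_\lambda$ is iterable [SZ, Lemma 1.6 and the proof of Corollary 1.8].

   2° Code $A$ by a set of reals. Let $\delta$ be Woodin and let $\kappa>\delta$ be inaccessible. Let $T,U$ be $\kappa^+$-homogeneous trees projecting to $A$ and to its complement, and let $\lambda$ be measurable with $\kappa,T,U\in V_\lambda$. Take a countable $X\prec H_\chi$ containing all this and $z$, and let $N$ be the collapse of $X\cap V_\kappa$. Only (b) needs an argument.

   3° Let $j$ be countable and let $y\in j(N)$ be a real, say $y\in A$. The measures $\mu_{y\restriction n}$ for $T$ belong to $X$. Choose a branch $f$ of $T_y$ with $f\restriction n\in\bigcap(\mu_{y\restriction n}\cap X)$ for all $n$.

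   4° Let $X':=\{g(f\restriction n):g\in X,\ n<\omega\}$. Then $X'\prec H_\chi$ and $X'\cap V_\kappa=X\cap V_\kappa$. So $j$ lifts to a well-founded iteration of the collapse of $X'\cap V_\lambda$.

   5° If $\bar T$ is the collapse of $T$, then $y\in p[\bar T]\subseteq p[j(\bar T)]$. By absoluteness, $y\in j(A^N)$. The case $y\notin A$ is symmetric. ∎

### 1.2 Supports

1. **Definition.** Let $\mathbb Q,\mathbb P\in M$ be posets and let $\dot\Lambda\in M$ be a $\mathbb Q$-name for an $M$-generic filter on $\mathbb P$. We say that $c\in\mathbb P$ *supports* $b\in\mathbb Q$ if for every $c'\le c$, some $b'\le b$ forces $c'\in\dot\Lambda$.

2. **Lemma.**

   (a) If $b\Vdash c\in\dot\Lambda$, then some $c'\le c$ supports $b$.

   (b) If $G\subseteq\mathbb Q$ is generic over a model $W\ni M$, then so is $\dot\Lambda^G$.

   *Proof.* The conditions that $b$ forces out of $\dot\Lambda$ are not dense below $c$, which gives (a). Given $b$ and a dense $D\subseteq\mathbb P$ in $W$, extend a support of $b$ into $D$. Some $b'\le b$ forces the result into $\dot\Lambda$, which gives (b). ∎

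### 1.3 Traces

1. **Definition.** A *$\sigma$-filter* is a proper countably complete filter on $\omega_1$, possibly principal. The poset $\mathbb F$ consists of the $\sigma$-filters containing all cocountable sets, with larger filters being stronger.

2. **Declaration.** In this part, $M$ is a long iterate in $N$. The *trace* of a $\sigma$-filter $\mathcal G$ of $N$ is $\mathcal G\cap M$.

3. **Lemma.** Let $\mathcal G$ and $\mathcal F$ be $\sigma$-filters of $N$ and $M$ respectively, with $\mathcal G\cap M\subseteq\mathcal F$. Then $\mathcal G\cup\mathcal F$ generates a $\sigma$-filter $\mathcal G\vee\mathcal F$ of $N$ whose trace is $\mathcal F$. In particular, $\mathcal F$ alone generates such a filter.

   *Proof.* Countable completeness follows from 1.1.6(a). Suppose that $C\in M$ contains $Z\cap B$, where $Z\in\mathcal G$ and $B\in\mathcal F$. Then $C\cup(\omega_1\setminus B)\in\mathcal G\cap M\subseteq\mathcal F$, so $C\in\mathcal F$. In particular, $C\ne\emptyset$. ∎

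4. **Definition.** $N$ *traces* $M$ if the trace of every $\sigma$-filter of $N$ is contained in a $\sigma$-filter of $M$. By the lemma, every $\sigma$-filter of $N$ then has an extension whose trace belongs to $M$.

5. **Lemma.** Suppose that

   - $M'$ is a long iterate in $N$, and $N$ traces $M'$;
   - either $M=M'$, or $M$ is a long iterate in $M'$ and $M'$ traces $M$;
   - $\mathcal G\in\mathbb F^N$ and $\mathcal G\cap M\in M$;
   - $O\in N$ is dense open in $\mathbb F^N$.

   Then the following set is dense in $\mathbb F^M$ below $\mathcal G\cap M$:
   $$\{\mathcal G'\cap M:\ \mathcal G\subseteq\mathcal G'\in O,\ \ \mathcal G'\cap M'\in M',\ \ \mathcal G'\cap M\in M\}.$$

   *Proof.* Given $\mathcal F\supseteq\mathcal G\cap M$, extend $\mathcal G\vee\mathcal F$ to some $\mathcal G_1\in O$ with $\mathcal G_1\cap M'\in M'$. In $M'$, extend $\mathcal G_1\cap M'$ to some $\mathcal F'$ with $\mathcal F'\cap M\in M$. Take $\mathcal G':=\mathcal G_1\vee\mathcal F'$. ∎

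6. **Definition.** A family $\mathcal D\subseteq\mathcal P(\omega_1)^M$, not necessarily in $M$, is *ubiquitous over $M$* if every $\sigma$-filter of $M$ has a positive set in $\mathcal D$.

7. **Lemma.** Let $\mathcal D\subseteq\mathcal P(\omega_1)^M$.

   (a) If $\mathcal D$ is ubiquitous over $N$, then it is ubiquitous over $M$. The converse holds if $N$ traces $M$.

   (b) If $\mathcal D$ is ubiquitous over $M$, then it covers $\omega_1^M$.

   (c) If $\mathcal D$ is countable in $N$ and covers $\omega_1^N$, then it is ubiquitous over $N$.

   *Proof.* Use 1.3.3 for (a), principal filters for (b), and countable completeness for (c). ∎

### 1.4 Fast Sets

1. **Definition.** A *gauge* for $\mathcal F\in\mathbb F$ is a $\subseteq$-decreasing sequence $(H(\xi):\xi<\omega_1)$ of members of $\mathcal F$ with $\min H(\xi)>\xi$. A set $t\subseteq H(0)$ is *$H$-fast* if $\eta\in H(\xi)$ for all $\xi<\eta$ in $t$.

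   More generally, let $\vec H=(H_i:i\in I)$ be finitely many gauges. A set $t\subseteq I\times\omega_1$ is *$\vec H$-fast* if every $(i,\eta)\in t$ satisfies $\eta\in H_i(0)$, and also $\eta\in H_i(\xi)$ for every other $(i',\xi)\in t$ with $\xi\le\eta$.

2. **Rank Lemma.** Suppose that

   - $\mathcal F_i\in\mathbb F^M$ for $i$ in a finite set $I$;
   - $\mathcal B\in M$ is a family of finite subsets of $I\times\omega_1^M$;
   - $\mathcal B$ has an $\vec H$-fast member whenever $\vec H\in M$ is a sequence of gauges for the $\mathcal F_i$;
   - for each $i$, in some outer model with the same $\omega_1$, $H_i^*$ is a gauge for a filter whose intersection with $M$ is $\mathcal F_i$.

   Then $\mathcal B$ has an $\vec H^*$-fast member.

   *Proof.* This is a rank argument in the style of [BD].

   1° In $M$, consider finite sequences $v$ of pairs $(i,\eta)$ with increasing second coordinates. Give $v$ rank $0$ if $\mathrm{ran}(v)\in\mathcal B$. Give it rank at most $\rho$ if, for some $i$, the set of $\eta$ such that $v^\frown(i,\eta)$ has rank below $\rho$ is $\mathcal F_i$-positive.

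   2° Suppose that $\emptyset$ has no rank. Let $H_i(\xi)$ consist of the $\eta>\xi$ such that $v^\frown(i,\eta)$ is unranked for every unranked $v$ whose ordinals are at most $\xi$. There are countably many such $v$, so $H_i$ is a gauge for $\mathcal F_i$. The increasing enumeration of any finite $\vec H$-fast set is unranked, which contradicts the assumption on $\mathcal B$.

   3° So $\emptyset$ has a rank. Every $\mathcal F_i$-positive set of $M$ meets every $H_i^*(\xi)$. We can therefore descend in rank along an $\vec H^*$-fast sequence until we reach $\mathcal B$. ∎

3. **Definition.** Let $a\subseteq\omega_1^M$ have order type $\omega$. Its *type* $\Gamma_M(a)$ is the set of $\mathcal F\in\mathbb F^M$ such that, for every gauge $H\in M$ for $\mathcal F$, a cofinite subset of $a$ is $H$-fast. The set $a$ is *$M$-typical* if $\Gamma_M(a)$ meets every dense open subset of $\mathbb F^M$ in $M$.

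4. **Lemma.**

   (a) If $a$ is $M$-typical, then $\Gamma_M(a)$ is an $M$-generic filter, and every infinite subset of $a$ is $M$-typical with the same type.

   (b) If $G$ is $M$-generic and $\mathcal F\in\mathbb F^M$, then $\mathrm{Ult}(M,G)$ contains an $M$-typical $a$ with $\mathcal F\in\Gamma_M(a)$.

   (c) Let $a_i$, for $i$ in a finite set $I$, be $M$-typical sets lying in a model $K$. Then $K$ contains infinite $a_i'\subseteq a_i$ with the following property. For all gauges $H_i\in M$ for members of $\Gamma_M(a_i)$, a cofinite subset of $\bigcup_i\{i\}\times a'_i$ is $\vec H$-fast.

   *Proof.*

   1° The type is closed under weakening. Any two of its members are compatible, since $a$ is almost contained in every set of both. With typicality, this makes the type a generic filter. The type of an infinite subset of $a$ includes $\Gamma_M(a)$, and so equals it.

   2° For (b), choose in $M[G]$ an $M$-generic filter on $\mathbb F^M$ containing $\mathcal F$. List as $(H^m:m<\omega)$ all gauges in $M$ for its members. Pick $\eta_{n+1}\in\bigcap_{m\le n}H^m(\eta_n)$, and let $a:=\{\eta_n:n<\omega\}$.

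   3° For (c), note that each $a_i$ is cofinal in $\omega_1^M$. Let $i(n)$ run cyclically through $I$. In $K$, pick $\eta_n\in a_{i(n)}$ so that some $\xi_n\in a_{i(n)}$ satisfies $\eta_{n-1}\le\xi_n<\eta_n$. For large $n$, we have $\eta_n\in H_{i(n)}(\xi_n)\subseteq H_{i(n)}(\eta_{n-1})$. Let $a_i':=\{\eta_n:i(n)=i\}$. ∎

## 2 The Forcing

### 2.1 Conditions

1. **Summary.** The stick family will consist of the sets of order type $\omega$ in an iterate of one fixed structure, called the core. The use of histories follows [W] and [SZ]. Requirements (T) and (C) below are what carries stick through limits of descending sequences.

2. **Declaration.** We fix an iterable structure $K_0$.

3. **Definition.** The *conditions* $p=(M_p,J_p)$ of the poset $\mathbb S$ are defined by recursion on rank. The pair $p_0:=(K_0,\emptyset)$ is a condition, and every iterate of $K_0$ is its own *core*. Any other condition is a pair $(N,J)$ satisfying the following.

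   (a) $N$ is an iterable structure and $J\in N$ is a function. Its domain contains $p_0$ and consists of conditions in $H_{\omega_1}^N$.

   (b) If $(q,j)\in J$, then $j$ is an iteration of $M_q$ of length $\omega_1^N$, and $j(J_q)\subseteq J$.

   The *core* of $N$ is $J(p_0)(K_0)$, and the core of an iterate of $N$ is its image. For every $(q,j)\in J$, writing $M:=j(M_q)$, we further require the following.

   **(G)** Every $b\in\mathbb Q^M$ belongs to some $N$-generic. For every $N$-generic $G$, the filter $G\cap\mathbb Q^M$ is generic over $N$.

   **(T)** $N$ traces $M$.

   **(C)** Let $G$ be $N$-generic, let $a$ be an $M$-typical set in the core of $\mathrm{Ult}(M,G\cap M)$, and let $\mathcal G\in\mathbb F^N$ satisfy $\mathcal G\cap M\in\Gamma_M(a)$. Then the core of $\mathrm{Ult}(N,G)$ contains an $N$-typical $a'\subseteq a$ with $\mathcal G\in\Gamma_N(a')$.

   We set $p<q$ iff $q\in\mathrm{dom}(J_p)$.

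4. **Remark.** The order is transitive by (b). Requirements (G), (T) and (C) are first-order over $N$, by means of the forcing relation. By 1.1.4(a), iterable structures are correct about membership in $\mathbb S$. By (G), we may treat $\mathbb Q^M$ as a complete subforcing of $\mathbb Q^N$.

5. **Proposition.** Let $(N,J)<p_0$ and let $K$ be its core. Then in $N$, every uncountable $X\subseteq\omega_1$ has an infinite subset in $K$.

   *Proof.* By (T), there is $\mathcal G\in\mathbb F^N$ with $X\in\mathcal G$ and $\mathcal G\cap K\in K$. Let $G$ be $N$-generic, with ultrapower map $i$. By 1.4.4(b) and (C), some infinite $a'\in i(K)$ is almost contained in $X\subseteq i(X)$. Remove finitely many points and apply elementarity. ∎

### 2.2 Stages

1. **Definition.** A *stage* is a nonempty function $h$ assigning to some conditions $q$ an iteration $h(q)$ of $M_q$, as follows. Put $h{\downarrow}q:=h(q)(J_q)\cup\{(q,h(q))\}$. We require that $h{\downarrow}q\subseteq h$ for all $q\in\mathrm{dom}(h)$, and that any two pairs of $h$ lie in a common $h{\downarrow}q$. A stage is *countable* if it belongs to $H_{\omega_1}$.

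   The *models of $h$* are the structures $h(q)(M_q)$. We write $M\le M'$ if the pair giving $M$ lies in $h{\downarrow}q'$, where $q'$ gives $M'$. All models of $h$ have the same $\omega_1$ and the same core. If $M<M'$, then (G), (T) and (C) hold between them by elementarity.

2. **Definition.** A stage $h'$ *extends* $h$ if $h'(q)$ prolongs $h(q)$ for all $q\in\mathrm{dom}(h)$. By 1.1.6(b), the tail maps agree with each other. So an element of a model of $h$ has a well-defined *image* in $h'$.

3. **Example.** If $p\in\mathbb S$, then $h_p:=J_p\cup\{(p,\mathrm{id})\}$ is a stage. If $p<q$, then $h_p$ extends $h_q$.

4. **Example.** An increasing sequence of stages has a *limit*, obtained by taking the union of the iterations of each $M_q$. This is a stage, since every element of a limit model is the image of an element of an earlier model.

5. **Definition.** Let $h$ be a countable stage. Let $\mathbb Q^h$ be the direct limit of the posets $\mathbb Q^M$, for $M$ a model of $h$. A filter $G$ on it is *$h$-generic* if it induces an $M$-generic for every such $M$. We write $\mathrm{Ult}(M,G)$ for the induced ultrapowers.

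   Fix a cofinal sequence $M_0\le M_1\le\cdots$ of models of $h$, given by conditions $q_k$. Let $j_k$ be $h(q_k)$ followed by the ultrapower by $G$, and let
   $$h_k:=j_k(J_{q_k})\cup\{(q_k,j_k)\}.$$
   This is a function by 1.1.4(b), and hence a stage. By 1.1.6(b), $h_{k+1}$ extends $h_k$. We define $\mathrm{Ult}(h,G)$ to be the limit of the $h_k$.

6. **Remark.** Let $P_k$ be the model of $\mathrm{Ult}(h,G)$ given by $q_k$, and let $\pi_k:\mathrm{Ult}(M_k,G)\to P_k$ be the tail map. The $P_k$ are cofinal among the models of $\mathrm{Ult}(h,G)$. Every element of one of these models lies in $\mathrm{ran}(\pi_l)$ for all large $l$. The map $\pi_l$ fixes the hereditarily countable sets of its domain.

7. **Definition.** A family $\mathcal D$ is *ubiquitous in $h$* if it is ubiquitous over a specified model $M$ of $h$. By 1.3.7(a), it is equivalent to say that it is ubiquitous over any $M'\ge M$. It *remains ubiquitous* in an extension of $h$ if its pointwise image is ubiquitous there.

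8. **Lemma.** Let $\mathcal D$ be ubiquitous in $h$.

   (a) If $\mathcal D$ remains ubiquitous along an increasing sequence of stages, then it remains ubiquitous in the limit.

   (b) If the image of $\mathcal D$ is ubiquitous over $\mathrm{Ult}(M_k,G)$ for all large $k$, then $\mathcal D$ remains ubiquitous in $\mathrm{Ult}(h,G)$.

   (c) The assumption of (b) holds if $G$ is generic over a model containing $h$ and $\mathcal D$.

   *Proof.*

   1° A $\sigma$-filter of a limit model is the image of an earlier one. This gives (a), and (b) follows by 1.3.7(a).

   2° For (c), let $b\in\mathbb Q^{M_k}$ force that $\dot{\mathcal E}$ is a $\sigma$-filter of the ultrapower. The sets $B$ whose image $b$ forces into $\dot{\mathcal E}$ form a $\sigma$-filter of $M_k$. Take $B\in\mathcal D$ positive for it. Some $b'\le b$ forces the image of $B$ to be $\dot{\mathcal E}$-positive. Now use genericity. ∎

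### 2.3 Steering Lemma

1. **Summary.** We take two ultrapowers of a stage. The first generic is unrestricted, which will give saturation. The second is steered so that the core acquires the sets demanded by (C).

2. **Definition.** An *observer* of a countable stage $h$ is a countable transitive $Y\models\mathrm{ZFC}^-$ such that $h\in Y$, the set $\mathcal P(\mathbb F)$ exists in $Y$, and every model of $h$ is a long iterate in $Y$ that $Y$ traces.

3. **Definition.** Let $G$ be $h$-generic and let $Y$ be an observer. A *task for $Y$* is a triple $(M,a,\mathcal G)$, where

   - $M$ is a model of $h$;
   - $a$ is an $M$-typical set in the core of $\mathrm{Ult}(M,G)$;
   - $\mathcal G\in\mathbb F^Y$ and $\mathcal G\cap M\in\Gamma_M(a)$.

   A *solution* is a $Y$-typical $a'\subseteq a$ with $\mathcal G\in\Gamma_Y(a')$.

4. **Steering Lemma.** Suppose that

   - $h$ is a countable stage;
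   - $\mathfrak D$ is a countable set of families ubiquitous in $h$;
   - $\mathcal Y$ is a countable set of observers of $h$;
   - $G\subseteq\mathbb Q^h$ is generic over a countable transitive $W\models\mathrm{ZFC}^-$ containing $h,\mathfrak D,\mathcal Y$;
   - $h^+:=\mathrm{Ult}(h,G)$ and $b_*\in\mathbb Q^{h^+}$.

   Then there is an $h^+$-generic $G'\ni b_*$ such that

   (a) every member of $\mathfrak D$ remains ubiquitous in $\mathrm{Ult}(h^+,G')$;

   (b) every task for a member of $\mathcal Y$ has a solution in the core of $\mathrm{Ult}(h^+,G')$.

   *Proof.*

   1° We may assume that $\{\omega_1^{M_0}\}\in\mathfrak D$. We use $M_k,P_k,\pi_k$ as in 2.2.5 and 2.2.6. Let $K$ be the core of $h^+$.

   2° In $K$, let $\mathbb P$ be the following product of Mathias-type posets. A condition is a finite sequence $c=((s_i,a_i):i<m)$, where $s_i\subseteq\omega_1$ is finite and $a_i\subseteq\omega_1$ has order type $\omega$. An extension may add coordinates, end-extend $s_i$ by points of $a_i$, and shrink $a_i$.

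   The set $\mathcal P(\mathbb P)^K$ becomes countable after forcing with $\mathbb Q^K$. So there is a $\mathbb Q^K$-name $\dot\Lambda$ for a $K$-generic filter on $\mathbb P$. By (G) and 1.2.2, each $P_k$ regards $\dot\Lambda$ as a name for a $P_k$-generic filter, and these models agree about supports.

   3° We build an $\omega$-sequence of *states*. A state consists of $b\in\mathbb Q^{h^+}$, a condition $c=((s_i,a_i):i<m)$ supporting $b$, and a set $I\subseteq m$ of *active* coordinates. Each $i\in I$ carries an observer $Y_i\in\mathcal Y$, a task $(M^i,a_i,\mathcal G_i)$ for $Y_i$, and a gauge $H_i\in Y_i$ for $\mathcal G_i$.

   Along the sequence, $b$ and $c$ get stronger, $Y_i$ is fixed, $M^i$ and $\mathcal G_i$ increase, and $H_i$ shrinks. We observe this rule:

   $(*)$ If $i$ is active and $\eta$ is added to $s_i$, then $\eta\in H_i(0)$, and $\eta\in H_i(\xi)$ for all earlier points $\xi$ of $s_i$.

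   We start with $b_*$, a support of it, and $I=\emptyset$. There are three kinds of moves.

   4° **Opening.** Given a task $(M,a,\mathcal G)$ for some $Y\in\mathcal Y$, we add an active coordinate $(\emptyset,a)$ carrying this task and an arbitrary gauge.

   5° **Refining.** Let $i\in I$, let $M'\ge M^i$, and let $O\in Y_i$ be dense open in $\mathbb F^{Y_i}$. By 1.4.4(a) and 1.2.2(b), the filter $\Gamma_{M^i}(a_i)$ is generic over $W$. So 1.3.5 gives $\mathcal G'\supseteq\mathcal G_i$ in $O$ with
   $$\mathcal G'\cap M'\in M'\quad\text{and}\quad\mathcal G'\cap M^i\in\Gamma_{M^i}(a_i).$$
   If $M'=M^i$, let $a':=a_i$. Otherwise, apply (C) in $M'$ to $\mathcal G'\cap M'$ and obtain $a'\subseteq a_i$. In either case $(M',a',\mathcal G')$ is a task, and it replaces the old one. We may also intersect $H_i$ with any gauge in $Y_i$ for $\mathcal G'$.

   6° **Advancing.** Let $\mathcal D\in\mathfrak D$ and let $k$ be such that $\mathcal D$ is ubiquitous over $M_k$. Let $E\in P_k$ be dense in $\mathbb Q^{P_k}$, and let $\dot{\mathcal E}\in P_k$ name a $\sigma$-filter of the ultrapower of $P_k$.

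   **Claim.** There is a next state $(b',c')$ which obeys $(*)$ and lengthens every active $s_i$, and in which $b'$ extends a member of $E$, forces $c\in\dot\Lambda$, and forces the image of some $B\in\mathcal D$ to be $\dot{\mathcal E}$-positive.

   *Proof of Claim.*

   1′ Choose $l\ge k$ such that $M:=M_l$ is above every $M^i$ and such that $b,c,E,\dot{\mathcal E},\dot\Lambda\in\mathrm{ran}(\pi_l)$.

   2′ We may assume that $k=l$. Indeed, replace $E$ by its downward closure in $\mathbb Q^{P_l}$. If $P_k<P_l$, then by 1.1.6(b) the ultrapower of $P_l$ contains an iteration passing through the ultrapower of $P_k$. Replace $\dot{\mathcal E}$ by a name for the $\sigma$-filter generated by its image along that iteration. By 1.3.3, this does not change which members of $\mathcal D$ have positive images.

   3′ Refine so that $M^i=M$ for all $i\in I$, and put $\mathcal F_i:=\mathcal G_i\cap M$. Thin the active $a_i$ as in 1.4.4(c), inside the core of $\mathrm{Ult}(M,G)$. All the objects are still in $\mathrm{ran}(\pi_l)$. We identify them with their preimages in $\mathrm{Ult}(M,G)\subseteq M[G\cap M]$.

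   4′ Let $c_n$ result from $c$ by deleting the first $n$ points of each active $a_i$. Let $u_n$ be the set of pairs $(i,\eta)$ such that $i\in I$ and $\eta$ is a remaining point of $a_i$. For every sequence $\vec H\in M$ of gauges for the $\mathcal F_i$, some $u_n$ is $\vec H$-fast.

   5′ For $B\in\mathcal P(\omega_1)^M$, let $B^*$ name its image under both ultrapowers. Call $(b',c')$ *good for $B$* if

   - $b'\le b$ lies in $E$ and forces that $c\in\dot\Lambda$ and that $B^*$ is $\dot{\mathcal E}$-positive;
   - $c'\le c$ supports $b'$ and lengthens every active $s_i$.

   The *block* of $(b',c')$ is the finite set $\{(i,\eta):i\in I,\ \eta\in s_i'\setminus s_i\}$.

   6′ Choose names in $M$ for these objects, and choose $r_0\in G\cap\mathbb Q^M$ forcing their stated properties. Fix $r\le r_0$. In $M$, let $\mathcal I$ consist of the sets $B$ for which there are gauges $\vec H$ for the $\mathcal F_i$ such that $r$ forces:

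   "whenever $u_n$ is $\vec H$-fast, $b$ forces that if $c_n\in\dot\Lambda$, then $B^*$ is $\dot{\mathcal E}$-null."

   7′ The family $\mathcal I$ is closed under subsets. It is closed under countable unions, since countably many gauges can be intersected and $\dot{\mathcal E}$ is countably complete. It does not contain $\omega_1$, by 4′ and because $c$ supports $b$. By ubiquity, there is $B\in\mathcal D\setminus\mathcal I$.

   8′ Let $\mathcal B\in M$ be the family of all $t$ such that some $r'\le r$ forces $t$ to be the block of a pair good for $B$. We check that $\mathcal B$ has an $\vec H$-fast member for every $\vec H\in M$.

   Since $B\notin\mathcal I$, there are $n$ and an extension of $r$ forcing the following: $u_n$ is $\vec H$-fast, and some $b'\le b$ forces that $c_n\in\dot\Lambda$ and that $B^*$ is positive. We may take $b'\in E$. By 1.2.2(a), some $c'\le c_n$ makes $(b',c')$ good for $B$. Its block is a subset of $u_n$, and a further extension of $r$ decides it.

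   9′ Put $H_i^*(\xi):=H_i(\max(s_i\cup\{\xi\}))$. By the Rank Lemma, $\mathcal B$ has an $\vec H^*$-fast member.

   10′ Thus, densely below $r_0$, there are $B\in\mathcal D$ and an $\vec H^*$-fast $t$ that is forced to be the block of a pair good for $B$. This dense set belongs to $W$, so $G$ meets it. The resulting pair obeys $(*)$. Its sets $a_i'$ lie in the core of $\mathrm{Ult}(M,G)$, so by 1.4.4(a) each $(M,a_i',\mathcal G_i)$ is a task. Applying $\pi_l$ gives the required state. ∎

   7° We now schedule the moves. Every task is opened at some coordinate $i$. That coordinate is later refined into every dense open $O\in Y_i$, and below every gauge in $Y_i$ for any filter that it has carried. We also advance infinitely often for every triple $(\mathcal D,E,\dot{\mathcal E})$. These are countably many demands.

   8° The conditions $b$ generate an $h^+$-generic $G'$. Part (a) follows from 2.2.8(b).

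   9° All the conditions $c$ belong to $\dot\Lambda^{G'}$. So for each active $i$, the union $a'$ of the sets $s_i$ is a countable set of ordinals in the generic extension of $K$. It therefore belongs to $\mathrm{Ult}(K,G')$, and hence to the core of $\mathrm{Ult}(h^+,G')$.

   10° The set $a'$ is contained in the set with which $i$ was opened. By $(*)$, every filter carried by $i$ belongs to $\Gamma_{Y_i}(a')$. Hence $a'$ solves the task opened at $i$. ∎

### 2.4 Iteration Theorem

1. **Definition.** An *operator* is a function $F$ of the following kind. Its arguments are $\alpha<\omega_1$, a countable stage $h$, and a countable set $\mathfrak D$ of families ubiquitous in $h$. Its value is a countable extension of $h$ in which all members of $\mathfrak D$ remain ubiquitous. The *trivial* operator returns $h$.

2. **Definition** (Woodin). For $S,T\subseteq\omega_1$, the statement $\psi(S,T)$ says that some $\eta<\omega_2$ is the union of a continuous chain $(x_\alpha:\alpha<\omega_1)$ of countable sets such that, for club many $\alpha$, we have $\mathrm{otp}(x_\alpha)\in T$ iff $\alpha\in S$. The axiom $\psi_{AC}$ asserts $\psi(S,T)$ for all stationary costationary $S,T$.

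3. **Iteration Theorem.** Suppose that

   - $\diamondsuit^*$ holds and $\delta$ is Woodin;
   - $h_0$ is a countable stage;
   - $\mathfrak D$ is a countable set of families ubiquitous in $h_0$;
   - $F$ is an operator.

   Then there are a continuous increasing sequence of stages $(h_\alpha:\alpha\le\omega_1)$ and a condition $e\in\mathbb Q_{<\delta}$ such that the following holds for $h:=h_{\omega_1}$.

   (a) Each $h_{\alpha+1}$ is a value of $F(\alpha,\cdot,\cdot)$ at an extension of $h_\alpha$, and all iterations in $h$ have length $\omega_1$.

   (b) The image of each member of $\mathfrak D$ covers $\omega_1$.

   (c) $e$ is compatible with every stationary subset of $\omega_1$, and $(V,\delta,e)$ satisfies (G), (T) and (C) with respect to every model of $h$.

   (d) Let $\mathcal A$ be a family of stationary subsets of $\omega_1$ from the models of $h$. If every tower condition of these models is compatible with a member of $\mathcal A$, then $\nabla\mathcal A$ contains a club.

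   (e) If $h_0=h_p$, the operator $F$ is trivial, and $S,T$ are stationary and costationary in $M_p$, then we can arrange that $\psi$ holds of the images of $S$ and $T$.

   *Proof.*

   1° Let $\theta:=\beth_5^+$. By $\diamondsuit^*$, fix countable sets $\mathcal Y_\alpha\subseteq H_{\omega_1}$ with the following property. For every continuous increasing $\omega_1$-chain of countable $X\prec H_\theta$ covering $\omega_1$, club many of its members have their collapse $\bar X$ in $\mathcal Y_{X\cap\omega_1}$.

   2° Suppose that $h_\alpha$ is given. Let $\mathfrak D_\alpha$ consist of the images of the families in $\mathfrak D$ and in the earlier $\mathfrak D_\beta$, together with all families that are ubiquitous in $h_\alpha$ and belong to a member of $\mathcal Y_\alpha$. Inductively, using 2.2.8(a) at limits, all of them are ubiquitous in $h_\alpha$.

   3° Choose $G_\alpha$ and $G'_\alpha$ by the Steering Lemma, applied to $h_\alpha$, $\mathfrak D_\alpha$, and the observers of $h_\alpha$ in $\mathcal Y_\alpha$. Obtain $h_{\alpha+1}$ by applying $F(\alpha,\cdot,\cdot)$ to the double ultrapower and the images of the members of $\mathfrak D_\alpha$.

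   The generic $G_\alpha$ may contain any prescribed condition. Using $\aleph_1$ disjoint stationary sets, we ensure that each condition of each $\mathbb Q^{h_\beta}$ has its image in $G_\alpha$ for stationarily many $\alpha$.

   4° Part (a) is clear. By 1.3.7(b), the final image of every member of every $\mathfrak D_\alpha$ covers $\omega_1$. In particular, (b) holds.

   5° Let $e$ be the set of countable $X\prec H_\theta$ which contain the construction and satisfy $\bar X\in\mathcal Y_{X\cap\omega_1}$. By 1°, $e$ is compatible with every stationary subset of $\omega_1$. If $X\in e$ and $\alpha=X\cap\omega_1$, then $h$ collapses to $h_\alpha$, and the inverse of the collapse agrees with the image maps.

   6° **Claim.** (T) holds for every model $M$ of $h$.

   Suppose that $\mathcal G$ is a counterexample. Then the family $\mathcal J$ of $\mathcal G$-null sets in $M$ is ubiquitous over $M$. Take $X\in e$ containing $M$ and $\mathcal J$, and let $\alpha:=X\cap\omega_1$. The collapse of $\mathcal J$ is ubiquitous in $h_\alpha$, so it belongs to $\mathfrak D_\alpha$. By 4°, the countably many $\mathcal G$-null sets in $\mathcal J\cap X$ cover $\omega_1$, a contradiction.

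   7° It follows that for $X\in e$ and $\alpha=X\cap\omega_1$, the model $\bar X$ is an observer of $h_\alpha$. Therefore $G_\alpha$ is generic over $\bar X$, and every task for $\bar X$ has a solution in the core of $h$.

   8° Let $G\ni e$ be generic for $\mathbb Q_{<\delta}$, with ultrapower map $i$. Apply 7° in the ultrapower to $i[H_\theta]\in i(e)$, whose collapse is $H_\theta$. By the computation in 1.1.6(b), the generic applied to a model $M$ of $h$ at step $\omega_1^V$ is $G\cap M$. This gives (C) and the second half of (G).

   9° The same computation shows that $b\in\mathbb Q^M$ belongs to $G$ iff $G$ contains the set of $\alpha$ for which $b$ is the image of a member of $G_\alpha$. That set is stationary by 3°, so it is compatible with $e$. This completes (c).

   10° For (d), take a chain as in 1° whose members contain $\mathcal A$. For club many of its members $X$, the filter $G_{X\cap\omega_1}$ meets the collapse of $\mathcal A$. This means that $X\cap\omega_1$ belongs to a member of $\mathcal A\cap X$.

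   11° For (e), let $M_\alpha$ be the model of $h_\alpha$ given by $p$, with Woodin cardinal $\delta_\alpha$. Using $b_*$, put the image of $T$ in $G_\alpha'$ if the image of $S$ is in $G_\alpha$, and put its complement there otherwise.

   Let $x_\alpha$ be the pointwise image of $\delta_\alpha$ in $h$. Its order type is $\delta_\alpha$, which is the critical point of the ultrapower by $G_\alpha'$. So the $x_\alpha$ witness $\psi$ on the club of $\alpha$ with $\omega_1^{M_\alpha}=\alpha$. ∎

## 3 The Extension

### 3.1 Closure and Capturing

1. **Declaration.** In this section we assume $\diamondsuit^*$ and a proper class of Woodin cardinals. The poset $\mathbb S$ belongs to $L(\mathbb R)$, and we force with it over $L(\mathbb R)$.

2. **Lemma.** Let $h$ be a countable stage and let $\mathfrak D$ be a countable set of families ubiquitous in $h$. Then there is $r\in\mathbb S$, below every member of $\mathrm{dom}(h)$, such that $h_r$ extends $h$ and such that every member of $\mathfrak D$ remains ubiquitous in $h_{r'}$ for all $r'\le r$.

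   *Proof.*

   1° By 1.1.7, take an iterable $N\models\diamondsuit^*$ with $h,\mathfrak D\in H_{\omega_1}^N$. Apply the Iteration Theorem in $N$ with the trivial operator. This gives $e$ and a final stage $J$, and $r:=((N,\delta,e),J)$ is a condition.

   2° The image of each member of $\mathfrak D$ is a countable cover of $\omega_1$ in $N$. By elementarity, the same holds in $M_{r'}$ for every $r'\le r$. Now use 1.3.7. ∎

3. **Corollary.** Every condition has a proper extension, and $\mathbb S$ is $\sigma$-closed.

   *Proof.* Apply the lemma to $h_p$, or to the limit of the $h_{p_n}$ for a descending sequence $(p_n:n<\omega)$. ∎

4. **Notation.** Let $g\subseteq\mathbb S$ be generic over $L(\mathbb R)$. The extension has no new reals and satisfies DC. The stages $h_p$ for $p\in g$ form a directed system, whose limit is a stage $h_g$. Put $k_p:=h_g(p)$. By genericity, these iterations have length $\omega_1$.

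   The domain of $h_g$ is $g$. In particular, if $r\in g$, then $\mathrm{dom}(k_r(J_r))\subseteq g$. Any finitely many elements of models of $h_g$ lie in the range of a single $k_p$.

5. **Capturing Lemma.** Suppose that $p\in\mathbb S$, that $A\subseteq H_{\omega_1}$ is in $L(\mathbb R)$, and that $(D_z:z\in H_{\omega_1})\in L(\mathbb R)$ is a sequence of dense subsets of $\mathbb S$. Then there is $r=(N,J)<p$ such that

   (a) $A^N\in N$, and $j(A^N)=A^{j(N)}$ for every iteration $j$;

   (b) for all $z\in H_{\omega_1}^N$, $q\in\mathrm{dom}(J)$ and $\beta<\omega_1^N$, there is $q'\in D_z\cap\mathrm{dom}(J)$ with $q'<q$ and $\omega_1^{M_{q'}}>\beta$;

   (c) in $N$, the stage $J$ satisfies 2.4.3(d).

   *Proof.*

   1° Apply 1.1.7 to $p$ and to a set coding $A$, $\mathbb S$ and the $D_z$. In the resulting $N$, list $H_{\omega_1}$ as $(z_\alpha:\alpha<\omega_1)$, with every element repeated cofinally often.

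   2° By 3.1.2 and elementarity, $N$ has an operator whose value at $(\alpha,h,\mathfrak D)$ is $h_{q'}$ for some $q'\in D_{z_\alpha}$ below all of $\mathrm{dom}(h)$. Apply the Iteration Theorem in $N$ to $h_p$ and this operator. ∎

6. **Proposition.** Every subset of $\omega_1$ in $L(\mathbb R)[g]$ belongs to a model of $h_g$. These models are correct about stationary subsets of $\omega_1$.

   *Proof.*

   1° Let $\tau$ name a subset of $\omega_1$. Let $A$ code the relations $q\Vdash\xi\in\tau$ and $q\Vdash\xi\notin\tau$, and let $D_\xi$ be the set of conditions deciding $\xi\in\tau$. By density, $g$ contains some $r=(N,J)$ as in the Capturing Lemma.

   2° In $N$, let $x$ be the set of $\xi<\omega_1$ such that some $q\in\mathrm{dom}(J)$ forces $\xi\in\tau$. By 3.1.5(a) and elementarity, every $\xi<\omega_1$ is decided by some member of $\mathrm{dom}(k_r(J))\subseteq g$, and $k_r(x)$ records the decisions. So $k_r(x)=\tau^g$.

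   3° By (G), a set stationary in one model of $h_g$ is stationary in all larger ones. Every club belongs to one of these models, which gives the second assertion. ∎

### 3.2 Saturation and Stick

1. **Proposition.** $L(\mathbb R)[g]$ satisfies $\psi_{AC}$, ZFC, and $\boldsymbol\delta^1_2=\omega_2$.

   *Proof.* These are Woodin's arguments for $\mathbb P_{\max}$.

   1° Let $k_p(S)$ and $k_p(T)$ be stationary and costationary. Using 2.4.3(e) in the proof of 3.1.2, we find densely many $r<p$ such that $M_r$ satisfies $\psi$ for the images of $S$ and $T$. If $r\in g$, then $k_r$ carries the witnesses to witnesses for $\psi(k_p(S),k_p(T))$.

   2° Fix a stationary costationary $T$ and a partition of $\omega_1$ into stationary sets $S_n$. For $\emptyset\ne x\subsetneq\omega$, take the least $\eta$ witnessing $\psi(\bigcup_{n\in x}S_n,T)$. This $\eta$ determines $x$. So $\mathbb R$ is well-orderable, and the Axiom of Choice holds.

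   3° By 3.1.6, every ordinal below $\omega_2$ belongs to some $k_p(M_p)$. The boundedness argument of 1.1.4, applied after collapsing $\omega_1$, shows that this model has height below $(\omega_1^+)^{L[p]}$. Since all reals have sharps, the supremum of the ordinals $(\omega_1^+)^{L[y]}$ over reals $y$ is $\boldsymbol\delta^1_2$. ∎

2. **Proposition.** In $L(\mathbb R)[g]$, the ideal $\mathrm{NS}_{\omega_1}$ is saturated.

   *Proof.*

   1° Let $\tau$ name a family of stationary sets such that every stationary set has a subset in it. It suffices to find a subfamily of size at most $\aleph_1$ whose diagonal union contains a club. Put
   $$A:=\{(q,s):s\in M_q,\ q\Vdash k_q(s)\in\tau\}.$$

   2° Consider $z=(q,j,b)$, where $j$ is a countable iteration of $M_q$ and $b\in\mathbb Q^{j(M_q)}$. Let $D_z$ consist of the conditions $q'$ with the following property. If $q'<q$ and $J_{q'}(q)$ prolongs $j$, then there is $s$ with $(q',s)\in A$ that is compatible in $\mathbb Q^{M_{q'}}$ with the image of $b$.

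   3° The set $D_z$ is dense. Indeed, suppose that $q'<q$ and that $J_{q'}(q)$ prolongs $j$. Let $S\in M_{q'}$ be the set of steps of $J_{q'}(q)$ at which the generic contains the image of $b$. By (G) and 1.1.6(b), $S$ is stationary in $M_{q'}$ and forces the image of $b$ into the generic. By 3.1.6, there is $(q'',s)\in A$ such that $q''<q'$ and $s$ is a stationary subset of the image of $S$. Then $q''\in D_z$.

   4° Let $r=(N,J)\in g$ be given by the Capturing Lemma, and define in $N$
   $$\mathcal A:=\{J(q)(s):q\in\mathrm{dom}(J),\ (q,s)\in A^N\}.$$
   By 3.1.5(b), every tower condition of a model of $J$ is compatible with a member of $\mathcal A$. By 3.1.5(c), $\nabla\mathcal A$ contains a club in $N$.

   5° So $k_r(\mathcal A)$ has size at most $\aleph_1$, and its diagonal union contains a club. Its members have the form $k_q(s)$ with $q\in g$ and $(q,s)\in A$, so they belong to $\tau^g$. ∎

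3. **Proposition.** In $L(\mathbb R)[g]$, the stick principle holds.

   *Proof.* The core $K$ of $h_g$ has size $\aleph_1$. Let $X\subseteq\omega_1$ be uncountable. By 3.1.6, $X\in k_p(M_p)$ for some $p<p_0$ in $g$. By 2.1.5 and elementarity, $X$ has a subset of order type $\omega$ in $K$. ∎

4. **Theorem.** If ZFC is consistent with a proper class of Woodin cardinals, then it is consistent with the conjunction of the following statements.

   (a) The stick principle holds.

   (b) $\mathrm{NS}_{\omega_1}$ is saturated.

   (c) $\psi_{AC}$ holds and $\boldsymbol\delta^1_2=\omega_2$.

   *Proof.* A small forcing adds $\diamondsuit^*$ and preserves the Woodin cardinals. Now apply the last three propositions. ∎

5. **Corollary.** Relative to the same hypothesis, it is consistent that $\mathrm{NS}_{\omega_1}$ is saturated and that among any $\aleph_2$ uncountable subsets of $\omega_1$, some $\aleph_2$ have an infinite intersection.

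   *Proof.* One member of the stick family is contained in $\aleph_2$ of the given sets. ∎

6. **Remark.** Consequently, saturation does not yield $\aleph_2$ uncountable subsets of $\omega_1$ with pairwise finite intersections. Nor does it yield the strong failure of Galvin's property from [AS], namely $\aleph_2$ clubs any $\aleph_1$ of which have finite intersection. We have not tried to optimize the large cardinal hypothesis.
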